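\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Sr}{\mathcal{S}_r}
\newcommand{\nX}{\check{X}}
\newcommand{\nY}{\check{Y}}
\newcommand{\nH}{\check{\mathcal{H}}}
\newcommand{\nS}{\check{\mathcal{S}}}
\newcommand{\ns}{\check{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\SYT}{\operatorname{SYT}}
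\newcommand{\wt}{\operatorname{wt}}
\newcommand{\HN}{{+}\mathrm{HNSTC}}

\title[Global crystal bases for the Kronecker problem]{Global crystal bases for the Kronecker problem beyond $GL_2\times GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kronecker coefficient $g_{\lambda\mu\nu}$ counts the copies of $V_\lambda\otimes W_\mu$ in the $GL(V\otimes W)$-irreducible $X_\nu$. For $\dim V=\dim W=2$, Blasiak, Mulmuley, and Sohoni deformed $X_\nu$ to a representation $\nX_\nu$ of their nonstandard quantum group and gave it an explicit global crystal basis.

We remove the restriction on $W$. We define $\nX_\nu$ for all $V$ and $W$, and for $\dim V=2$ we construct a global crystal basis whose highest weight elements are given by a constant term formula. These elements are indexed by the marked forests that Lauda and Panova recently used to count $g_{\lambda\mu\nu}$. The construction also applies to arbitrary $V$ and $W$ when $\nu$ has at most two rows or two columns. Finally, we prove the Blasiak--Mulmuley--Sohoni conjecture on a basis of the whole tensor power, apart from one integrality condition, and we show that this condition cannot hold as stated.
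\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Kronecker problem}
Let $\lambda,\mu,\nu$ be partitions of $r$, and let $M_\lambda$ be the irreducible representation of the symmetric group $\Sr$ of shape $\lambda$. The Kronecker coefficient $g_{\lambda\mu\nu}$ is the dimension of
\[
\Inv_{\lambda\mu\nu}:=(M_\lambda\otimes M_\mu\otimes M_\nu)^{\Sr}.
\]
It is also the multiplicity of $V_\lambda\otimes W_\mu$ in the Schur module $X_\nu$ of $X=V\otimes W$. The Kronecker problem asks for a positive rule for these numbers.

Blasiak, Mulmuley, and Sohoni \cite{BMS} gave such a rule when two of the partitions have at most two rows, and Blasiak \cite{Bhook} gave one when one partition is a hook. Recently Lauda and Panova \cite{LP} settled the case in which a single partition has at most two rows. Their rule counts marked forests. It is proved by combining generating function identities of Kirillov \cite{K} and Kirillov--Schilling--Shimozono \cite{KSS} with the trees of Pak, Panova, and Swanson \cite{PPS}.

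\subsection{The basis-theoretic version}
The main theorem of \cite{BMS} concerns a stronger problem, in which the objects counted must label actual vectors.

\begin{problem}[{\cite[\S1]{BMS}}]\label{prob}
Construct a comodule $\nX_\nu$ of the nonstandard quantum group that specializes to $X_\nu$ at $q=1$, together with an explicit global crystal basis whose highest weight elements are labeled by a positive rule for $g_{\lambda\mu\nu}$.
\end{problem}

Theorem 1.6 of \cite{BMS} solves this for $\dim V=\dim W=2$. There $\nX_\nu$ is the quotient of a tensor product $\nY_{\nu'}$ of nonstandard exterior powers by two-column relations, following Adsul, Sohoni, and Subrahmanyam \cite{ASS}. In higher dimensions these relations can make the quotient too small \cite[\S19.2]{BMS}, so $\nX_\nu$ is left undefined in general. Since then, Fei and Xue \cite{FX} have obtained classical highest weight bases from a cluster algebra, again for $\dim V=\dim W=2$. We know of no solution of Problem \ref{prob} for $\dim V=2$ and general $W$, even at $q=1$.

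\subsection{A global crystal basis for $\nX_\nu$}
Our main result is the following.

\begin{theorem}\label{t main}
Let $V$ and $W$ have any dimensions, and let $\nu\vdash r$.
\begin{enumerate}
\item[(a)] There is a quotient comodule $\nX_\nu$ of $\nY_{\nu'}$, defined over $\QQ(q)$, that specializes to $X_\nu$ at $q=1$.
\item[(b)] Suppose that $\dim V=2$, or that $\nu$ has at most two rows or at most two columns. Then $\nX_\nu$ has a bar-invariant global crystal basis whose highest weight elements of weight $(\lambda,\mu)$ are given by formulae \eqref{e cT} and \eqref{e lift}, one for each marked forest.
\end{enumerate}
\end{theorem}

Every integrable module has some global crystal basis, so the content of (b) is the explicit list of highest weight vectors. It rests on the following classical statement.

\begin{theorem}[Theorem \ref{t basis}]
Let $\lambda$ have at most two rows and let $\mu,\nu$ be arbitrary. As $T$ runs over the marked forests for $(\lambda,\mu,\nu)$, the projections of the tensors $c_T$ of \eqref{e cT} form a basis of $\Inv_{\lambda\mu\nu}$.
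\end{theorem}

To prove this, we turn an invariant tensor into a rational function, using the weight functions of Schechtman and Varchenko \cite{SV} for $\mu$ and $\nu$. The raising operator for $\lambda$ becomes translation of all the variables. We then read off a forest from the way the function vanishes along diagonals. Filtration by diagonals is an idea of Feigin and Stoyanovsky \cite{FS}, and our first step follows its use for fusion products by Ardonne and Kedem \cite{AK}. We iterate it until only a scalar remains.

The number of forests is an input taken from the works cited above, and we claim no new numerical rule. Also, our basis is not obtained as an image of Lusztig's basis of $\nY_{\nu'}$, and for $\dim W=2$ it need not equal the basis of \cite{BMS}.

\subsection{A basis for $\nX^{\otimes r}$}
For $\dim V=\dim W=2$, Conjecture 19.1 of \cite{BMS} predicts that the bases of the $\nX_\nu$ found there extend to a basis of $\nX^{\otimes r}$ with prescribed cells. One of its conditions is that certain cells be isomorphic to given modules over $\bA=\mathbb{Z}[q,q^{-1}]$.

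\begin{theorem}[Theorem \ref{t conj} and Proposition \ref{p counter}]
The conjecture holds for all $r$ if these isomorphisms are taken over $\QQ(q)$. If they are taken over $\bA$, it fails for $r=4$.
\end{theorem}

\subsection{Organization}
Section \ref{s notation} fixes notation and states the results we quote. The invariant tensors are constructed in \S\ref{s inv}, the comodules in \S\ref{s comod}, and the crystal basis in \S\ref{s crystal}. Section \ref{s conj} treats the conjecture, and \S\ref{s future} describes what remains open.

\section{Basic concepts and notation}\label{s notation}

\subsection{Words and tableaux}\label{ss words}
For a word $\bk=k_1\cdots k_r$, write $v_\bk=v_{k_1}\otimes\cdots\otimes v_{k_r}$. Let $L_\lambda$ be the $\QQ$-span of the $v_\bk$ of content $\lambda$, with these as an orthonormal basis. The raising operator $E_a$ sends $v_\bk$ to the sum of the tensors obtained by changing one letter $a+1$ to $a$. We realize $M_\lambda$ as the common kernel of the $E_a$ in $L_\lambda$. This is the image of the central idempotent $e_\lambda\in\QQ\Sr$ on $L_\lambda$. Hence the orthogonal projector of $L_\lambda\otimes L_\mu\otimes L_\nu$ onto $\Inv_{\lambda\mu\nu}$ is
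\[
\Pi=\frac1{r!}\sum_{\sigma\in\Sr}\sigma e_\lambda\otimes\sigma e_\mu\otimes\sigma e_\nu .
\]

The descent set $R(Q)$ of a standard tableau $Q$ consists of those $i$ for which $i+1$ lies in a lower row than $i$. For a composition $\beta$ of $r$, let $J_\beta\subseteq\{1,\dots,r-1\}$ be the complement of its set of partial sums.

The Kazhdan--Lusztig basis $\{C_Q:Q\in\SYT(\rho)\}$ of $M_\rho$ satisfies $s_iC_Q=-C_Q$ for $i\in R(Q)$ \cite[\S3]{BMS}. The number of $Q\in\SYT(\rho)$ with $R(Q)\supseteq J_\beta$ is the Kostka number $K_{\rho'\beta}$. So by Young's rule,
\begin{equation}\label{e sign}
\{x\in M_\rho: s_ix=-x\text{ for all }i\in J_\beta\}=\QQ\{C_Q:R(Q)\supseteq J_\beta\}.
\end{equation}
For $\beta=\nu'$ this space is zero unless $\rho\trianglelefteq\nu$ in dominance order. For $\rho=\nu$ it is spanned by $C_{Z_\nu}$, where $Z_\nu$ is the tableau filled column by column. We normalize $C_{Z_\nu}=\bigotimes_j(v_1\wedge\cdots\wedge v_{\nu'_j})$.

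\subsection{Nonstandard objects}
Let $K=\QQ(q)$, let $U_q=U_q(\mathfrak{gl}(V)\oplus\mathfrak{gl}(W))$, and let $\nX$ be the $U_q$-module $V\otimes W$ over $K$. The space $\nX^{\otimes r}$ carries Lusztig's bar involution, which is the identity at $q=1$. It also carries the bilinear form for which the tensor monomials are orthonormal. Let $\ns_i$ act on factors $i$ and $i+1$ by $1$ on $S_q^2V\otimes S_q^2W\oplus\Lambda_q^2V\otimes\Lambda_q^2W$ and by $-1$ on the other two summands. We use the following facts from \cite[\S\S6, 8, 11, 12, 14]{BMS}.
\begin{enumerate}
\item[(N1)] The $\ns_i$ are symmetric matrices that commute with the bar involution and specialize to the transpositions $s_i$ at $q=1$. The $K$-algebra $\nH$ that they generate, which is the image of the nonstandard Hecke algebra, is semisimple.
\item[(N2)] The subcomodules of $\nX^{\otimes r}$ for the nonstandard quantum group are the submodules for the commutant $\nS$ of $\nH$. The algebra $U_q$ acts through $\nS$.
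\item[(N3)] Let $\nY_J=\{x:\ns_ix=-x\text{ for all }i\in J\}$. Then $\nY_\beta:=\nY_{J_\beta}$ is the tensor product of the nonstandard exterior powers $\check\Lambda^{\beta_j}\nX$, and it has the same dimension as $\bigotimes_j\Lambda^{\beta_j}X$.
\end{enumerate}
A \emph{global crystal basis} is a basis that makes a $U_q$-module an upper based module in the sense of \cite[\S5.3]{BMS}. Kashiwara's upper global basis of the irreducible $V_\lambda\otimes W_\mu$ is an example, and so is a direct sum of such bases.

\subsection{Marked forests}
Fix $\mu,\nu\vdash r$. A \emph{color} is an integer $a$ with $-\ell(\nu)<a<\ell(\mu)$. For $a\geq0$ put
\[
n_a=\sum_{j>a}\mu_j,\qquad n_{-a}=\sum_{j>a}\nu_j .
\]
For a partition $\eta$, let $m_k(\eta)$ be the number of parts equal to $k$, and let $A_k(\eta)=\sum_i\min(k,\eta_i)$. The next definition is that of \cite{LP}, except that we keep the trees of \cite{PPS} in their original, unnormalized form.

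\begin{definition}\label{d forest}
A \emph{configuration} $\kappa$ assigns a partition $\kappa^a\vdash n_a$ to each color $a$, subject to
\begin{equation}\label{e vac}
p^a_k:=3k\delta_{a,0}+A_k(\kappa^{a-1})-2A_k(\kappa^a)+A_k(\kappa^{a+1})\geq0\quad\text{whenever }m_k(\kappa^a)>0.
\end{equation}
Here $\kappa^b=\varnothing$ if $b$ is not a color.

A \emph{tree of type $(p,m)$}, for $p\geq0$ and $m\geq1$, is defined recursively. We call $p$ the \emph{width} of its root. If $m=1$, the tree is a single leaf. If $m>1$, the root carries a partition $\eta\vdash m$ with
\begin{equation}\label{e koh}
p_k:=k(p+2)-2A_k(\eta)\geq0\quad\text{whenever }m_k(\eta)>0,
\end{equation}
and it has one subtree of type $(p_k,m_k(\eta))$ for each such $k$. The recursion is finite, since $m$ decreases unless $\eta=(1^m)$, and in that case $p$ decreases.

A \emph{forest} is a configuration together with a tree of type $(p^a_k,m_k(\kappa^a))$ for each $(a,k)$ with $m_k(\kappa^a)>0$. Order the roots lexicographically by $(a,k)$, the children of a vertex by $k$, and all vertices depth first. Let $d_1,\dots,d_s$ be the widths of the leaves in this order. A \emph{marking} is a list of integers $j_2,\dots,j_s$ such that
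\[
0\leq j_i\leq\min(P_{i-1},d_i),\qquad\text{where }P_1=d_1\text{ and }P_i=P_{i-1}+d_i-2j_i.
\]
The \emph{weight} of the marked forest $T$ is $\wt(T)=P_s$. For $\ell(\lambda)\leq2$, let $\cF_{\lambda\mu\nu}$ be the set of marked forests of weight $\lambda_1-\lambda_2$.
\end{definition}

We quote two identities. The first is the case $q=1$ of \cite[Theorem 5.3]{LP}, which comes from \cite{K,KSS}:
\[
\sum_{\ell(\lambda)\leq2}(\lambda_1-\lambda_2+1)\,g_{\lambda\mu\nu}=\sum_\kappa\prod_{a,k}\binom{p^a_k+m_k(\kappa^a)}{m_k(\kappa^a)}.
\]
The second is the case $q=1$ of the identity of O'Hara and Zeilberger \cite{O,Z}:
\[
\binom{p+m}{m}=\sum_{\eta}\prod_k\binom{p_k+m_k(\eta)}{m_k(\eta)}.
\]
Here $\kappa$ runs over configurations, $\eta$ over the partitions of $m$ satisfying \eqref{e koh}, and the products over the part sizes that occur. Apply the second identity repeatedly to the first, and then use $(P+1)(d+1)=\sum_{j=0}^{\min(P,d)}(P+d-2j+1)$. This gives
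\begin{equation}\label{e count}
\sum_{\ell(\lambda)\leq2}(\lambda_1-\lambda_2+1)\,g_{\lambda\mu\nu}=\sum_{T}(\wt(T)+1),
\end{equation}
where $T$ runs over all marked forests.

\begin{example}
Let $\mu=\nu=(3,1,1)$. Then \eqref{e vac} forces $\kappa^{\pm2}=(1)$, $\kappa^{\pm1}=(1,1)$, and $\kappa^0=(3,1,1)$ or $(2,2,1)$. Each choice gives one forest. The nonzero leaf widths are $2,3$ in the first and $1$ in the second. So the marked forests have weights $5,3,1,1$, in agreement with $g_{(3,2)\mu\nu}=2$.
\end{example}

\section{A basis of invariant tensors}\label{s inv}
Throughout this section $\ell(\lambda)\leq2$. We attach a rational function to each invariant tensor and a constant term functional to each marked forest. We then show that these functionals detect every nonzero invariant.

\subsection{Weight functions}
For each color $a$, take variables $t_{a,1},\dots,t_{a,n_a}$, and write $z_i=t_{0,i}$. For a word $\bl$ of content $\mu$, the set $S_a=\{i:l_i>a\}$ has $n_a$ elements. Following \cite{SV}, define
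\begin{equation}\label{e w}
w^+_\bl=\sum_{\sigma_1,\sigma_2,\dots}\ \prod_{a\geq1}\ \prod_{i\in S_a}\frac1{t_{a,\sigma_a(i)}-t_{a-1,\sigma_{a-1}(i)}},
\end{equation}
where $\sigma_a$ runs over the bijections $S_a\to\{1,\dots,n_a\}$ and $\sigma_0$ is the identity. For $\bmm$ of content $\nu$, define $w^-_\bmm$ in the same way with $t_{-a,i}$ in place of $t_{a,i}$. For $\bk$ of content $\lambda$, put $z^\bk=\prod_{i:\,k_i=2}z_i$. Let $f\mapsto\Phi_f$ be the linear map
\[
v_\bk\otimes v_\bl\otimes v_\bmm\longmapsto z^\bk\,w^+_\bl\,w^-_\bmm .
\]
The same formulae make sense for words of other contents. By the degree of a rational function we mean the degree of its numerator minus that of its denominator.

\begin{lemma}\label{l Phi}
Let $0\neq f\in\Inv_{\lambda\mu\nu}$ and $\Phi=\Phi_f$.
\begin{enumerate}
\item[(i)] $\Phi$ is nonzero, symmetric in the variables of each color, and homogeneous of degree $\lambda_2-\sum_{a\neq0}n_a$.
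\item[(ii)] $\Delta\Phi$ is a polynomial, where $\Delta=\prod_{a,i,j}(t_{a,i}-t_{a+1,j})$.
\item[(iii)] $\Phi$ has degree at most $1$ in each $z_i$ and at most $-2$ in each other variable.
\item[(iv)] $\Phi$ is unchanged when the same constant is added to all the variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (ii), the homogeneity, and the bound for $z_i$ are read off from \eqref{e w}. So is the symmetry in the nonzero colors. The symmetry in the $z_i$ is the $\Sr$-invariance of $f$.

To see that $\Phi\neq0$, fix $\bl$ and one choice of the $\sigma_a$. Take the residues at $t_{a,\sigma_a(i)}=z_i$ for all $i\in S_a$, first for $a=1$, then for $a=2$, and so on. A term of $w^+_{\bl'}$ survives stage $a$ only if it has the same $S_a$ and $\sigma_a$. The result is therefore $\delta_{\bl,\bl'}$. The same applies to the $w^-_\bmm$, and the monomials $z^\bk$ are distinct. Hence $f\mapsto\Phi_f$ is injective.

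For (iii), let $a\geq1$ and $x=t_{a,n_a}$, and consider a term of \eqref{e w} with $\sigma_a(i)=n_a$. If $l_i>a+1$, two factors contain $x$, and the term is $O(x^{-2})$ as $x\to\infty$. If $l_i=a+1$, exactly one factor contains $x$. Deleting it leaves a term for the word in which $l_i$ has been changed to $a$, and each such term arises once. So the coefficient of $x^{-1}$ in $\Phi$ is $\Phi_{(1\otimes E_a\otimes1)f}=0$. The negative colors are handled in the same way.

For (iv), let $\partial$ be the sum of all the partial derivatives. It kills the functions $w^\pm$, and it acts on the $z^\bk$ as $E_1$ acts on the $v_\bk$. Thus $\partial\Phi=\Phi_{(E_1\otimes1\otimes1)f}=0$.
\end{proof}

\subsection{The tensor of a marked forest}
To \emph{group} a list of variables by a partition $\eta$ is to cut it into consecutive groups of sizes $\eta_1,\eta_2,\dots$. The first variable $t_\gamma$ of a group $\gamma$ is its \emph{leader}. To \emph{collapse} the grouping is to set each variable equal to its leader.

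Let $T\in\cF_{\lambda\mu\nu}$ have configuration $\kappa$. Group the variables of color $a$ by $\kappa^a$, and order all the groups by color and then by position. Put
\[
D_\kappa=\prod_{\gamma<\gamma'}(t_\gamma-t_{\gamma'})^{c(\gamma,\gamma')\min(|\gamma|,|\gamma'|)},
\]
where $c(\gamma,\gamma')$ is $2$ for equal colors, $-1$ for adjacent colors, and $0$ otherwise.

Each vertex of type $(p,m)$ now receives a list of $m$ variables. The root $(a,k)$ receives the leaders of the groups of color $a$ and size $k$. At an internal vertex $v$ carrying the partition $\eta$, group the list of $v$ by $\eta$, and pass the leaders of the groups of size $k$ to the child $k$. Put
\[
D_v=\prod_{\gamma<\gamma'}(t_\gamma-t_{\gamma'})^{2\min(|\gamma|,|\gamma'|)},
\]
where the product is over pairs of groups at $v$. The $i$-th leaf receives a single variable $y_i$. Set
\[
D_T=D_\kappa\prod_{v}D_v\prod_{i=2}^s(y_i-y_1)^{j_i}.
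\]

Let $\CT_{x\to x'}$ take the constant term of the Laurent expansion in $x$ about $x=x'$, with the other variables held fixed. On a function that is regular along $x=x'$, this is substitution. Let $\CT_T$ apply these operations in the following order:
\begin{enumerate}
\item send each nonleader of the grouping by $\kappa$ to its leader, from left to right;
\item do the same at each internal vertex, in depth first order;
\item send $y_2\to y_1$, \dots, $y_s\to y_1$, and finally $y_1\to0$.
\end{enumerate}
Each variable is eliminated exactly once, so $\CT_T$ takes values in $\QQ$.

\begin{definition}
The tensor of $T$ is
\begin{equation}\label{e cT}
c_T=\sum_{\bk,\bl,\bmm}\CT_T\Big(\frac{z^\bk\,w^+_\bl\,w^-_\bmm}{D_T}\Big)\,v_\bk\otimes v_\bl\otimes v_\bmm\ \in\ L_\lambda\otimes L_\mu\otimes L_\nu .
\end{equation}
Equivalently, $\langle f,c_T\rangle=\CT_T(\Phi_f/D_T)$ for all $f$.
\end{definition}

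\begin{example}
For $\lambda=\mu=\nu=(2,1)$ there is one marked forest. It has $\kappa^0=(2,1)$, leaf widths $0,1,2,0$, and marking $0,1,0$. With $u=t_{-1,1}$ and $t=t_{1,1}$,
\[
D_T=\frac{(z_1-z_3)^2(z_1-u)}{(u-z_1)(u-z_3)(z_1-t)(z_3-t)}.
\]
The operations are $z_2\to z_1$, $z_3\to u$, $z_1\to u$, $t\to u$, $u\to0$. They give $c_T=(v_{211}+v_{121})\otimes v_{112}\otimes v_{112}$.
\end{example}

\subsection{Vanishing along diagonals}
The next lemma goes back to \cite{FS}. We include its short proof.

\begin{lemma}\label{l diag}
Let $G\neq0$ be a polynomial over $\QQ$ that is symmetric in a list of $m$ of its variables. Let $G_\eta$ be the result of collapsing the grouping of this list by $\eta\vdash m$. If $\eta$ is lexicographically largest with $G_\eta\neq0$, then $(t_\gamma-t_{\gamma'})^{2\min(|\gamma|,|\gamma'|)}$ divides $G_\eta$ for any two groups $\gamma\neq\gamma'$.
\end{lemma}

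\begin{proof}
Let $k=|\gamma|\geq l=|\gamma'|$, and collapse all the other groups. This leaves a polynomial $g$ that is symmetric in $k+l$ variables. Replacing the parts $k,l$ of $\eta$ by $k+1,1,\dots,1$ gives a larger partition. Hence $g(x,\dots,x,u_2,\dots,u_l)=0$, where $x$ appears $k+1$ times.

Put $h=g(x,\dots,x,u_1,\dots,u_l)$, where $x$ appears $k$ times. Then $h$ vanishes at $u_1=x$. Differentiating the identity above in $x$ and using symmetry shows that $(k+1)\,\partial h/\partial u_1$ also vanishes there. So $(u_1-x)^2$ divides $h$, and by symmetry so does $\prod_i(u_i-x)^2$. Now set all the $u_i$ equal.
\end{proof}

\begin{proposition}\label{p lead}
For each nonzero $f\in\Inv_{\lambda\mu\nu}$ there is a $T\in\cF_{\lambda\mu\nu}$ with $\langle f,c_T\rangle\neq0$.
\end{proposition}

\begin{proof}
We reduce $\Phi=\Phi_f$ to a nonzero constant by identifying variables and dividing by powers of differences. Each variable carries a bound on the degree in that variable, initially the bound of Lemma \ref{l Phi}(iii). When variables are identified, we add their bounds. When we divide by $(x-x')^e$, we lower the bounds of $x$ and $x'$ by $e$. Both operations preserve homogeneity and translation invariance. They also preserve the number
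\begin{equation}\label{e cons}
(\text{sum of the bounds})-2\,(\text{total degree}),
\end{equation}
which starts at $r-2\lambda_2=\lambda_1-\lambda_2$.

\emph{Step 1: the configuration.} For a tuple $\kappa$ of partitions $\kappa^a\vdash n_a$, let $\Phi_\kappa$ be the collapse of $\Phi$. It is defined because $\Delta_\kappa\neq0$. The degree of $\Delta_\kappa$ in a leader is exactly the sum of the degrees of $\Delta$ in the variables of its group, so the added bounds are valid for $\Phi_\kappa$. Choose $\kappa$ lexicographically largest with $\Phi_\kappa\neq0$.

Apply Lemma \ref{l diag} to $\Delta\Phi$ for one color at a time, with the other colors collapsed. It shows that $\Phi_\kappa$ vanishes to order at least $2\min(|\gamma|,|\gamma'|)$ along $t_\gamma=t_{\gamma'}$ when $\gamma$ and $\gamma'$ have the same color. Now suppose their colors are adjacent. Since the $\sigma_a$ are bijections, a term of \eqref{e w} has at most $\min(|\gamma|,|\gamma'|)$ factors joining $\gamma$ to $\gamma'$. This bounds the order of the pole along $t_\gamma=t_{\gamma'}$. There are no other poles, so $G=\Phi_\kappa/D_\kappa$ is a nonzero polynomial.

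This polynomial is symmetric in the leaders of each given color and size, because $\Phi_\kappa$ and $D_\kappa$ are. The bound for a leader $t_\gamma$ of color $a$ and size $k$ is
\[
k(3\delta_{a,0}-2)-\sum_{\gamma'\neq\gamma}c(\gamma,\gamma')\min(k,|\gamma'|)=p^a_k.
\]
Since $G\neq0$, this is nonnegative. Thus $\kappa$ is a configuration.

\emph{Step 2: the trees.} We grow the trees depth first. At each stage $G$ is symmetric in the list of every untreated vertex, and the variables in that list have the width of the vertex as their bound. Let $v$ be the next untreated vertex of type $(p,m)$ with $m>1$. Choose $\eta\vdash m$ as in Lemma \ref{l diag}, and replace $G$ by the nonzero polynomial $G_\eta/D_v$. It is symmetric in the leaders of each size $k$, and their bound is
\[
kp-2(A_k(\eta)-k)=p_k.
\]
Hence \eqref{e koh} holds. The process stops, as noted in Definition \ref{d forest}. It leaves a forest and a nonzero polynomial $G(y_1,\dots,y_s)$ with bounds $d_1,\dots,d_s$.

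\emph{Step 3: the marking.} For $i=2,\dots,s$ in turn, let $(y_i-y_1)^{j_i}$ be the highest power of $y_i-y_1$ dividing $G$. Divide by it and then set $y_i=y_1$. The result is nonzero. Before this step the bounds of $y_1$ and $y_i$ are $P_{i-1}$ and $d_i$, so $j_i\leq\min(P_{i-1},d_i)$. After it, the bound of $y_1$ is $P_i$. This defines a marked forest $T$.

We end with a nonzero translation invariant polynomial in $y_1$, that is, a constant $c\neq0$. By \eqref{e cons}, $P_s=\lambda_1-\lambda_2$, so $T\in\cF_{\lambda\mu\nu}$.

Finally, a factor of $D_T$ introduced at any stage involves no variable eliminated before it. So each operation in $\CT_T(\Phi/D_T)$ is one of the substitutions made above, and $\langle f,c_T\rangle=c$.
\end{proof}

\begin{theorem}\label{t basis}
The tensors $\Pi c_T$, for $T\in\cF_{\lambda\mu\nu}$, form a basis of $\Inv_{\lambda\mu\nu}$.
\end{theorem}

\begin{proof}
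By Proposition \ref{p lead}, no nonzero invariant is orthogonal to all the $\Pi c_T$, so they span. Thus $g_{\lambda\mu\nu}\leq|\cF_{\lambda\mu\nu}|$ for every $\lambda$ with at most two rows. If any of these inequalities were strict, the left side of \eqref{e count} would be smaller than the right side.
\end{proof}

\begin{remark}\label{r sym}
The three factors of $\Inv_{\lambda\mu\nu}$ may be permuted. Also, the isomorphisms $M_{\rho'}\cong M_\rho\otimes\mathrm{sgn}$ identify $\Inv_{\lambda'\mu'\nu}$ with $\Inv_{\lambda\mu\nu}$, uniquely up to one scalar. So Theorem \ref{t basis} gives a basis whenever one of the three partitions has at most two rows or at most two columns.
\end{remark}

\section{The comodules $\nX_\nu$ for arbitrary $V$ and $W$}\label{s comod}
Here we prove Theorem \ref{t main}(a). We avoid the drop in dimension by lifting a family of relations that is linearly independent at $q=1$.

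\subsection{Specialization and orthogonal projection}
Let $O\subseteq K$ be the local ring at $q=1$, and let $\mathcal{L}$ be the $O$-span of the tensor monomials in $\nX^{\otimes r}$. For a subspace $N$, let $N|_1$ be the image of $N\cap\mathcal{L}$ in $\mathcal{L}/(q-1)\mathcal{L}=X^{\otimes r}$.

\begin{lemma}\label{l spec}
\begin{enumerate}
\item[(i)] $\dim N|_1=\dim N$. If the sum of the $N_i|_1$ is direct, then so is the sum of the $N_i$, and $(\bigoplus N_i)|_1=\bigoplus N_i|_1$.
\item[(ii)] The orthogonal projector $p_N$ exists, preserves $\mathcal{L}$, and specializes to $p_{N|_1}$.
\item[(iii)] If $N$ is a subcomodule, then $p_N\in\nH$. If $N$ is also bar-stable, then $p_N$ commutes with the bar involution.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $O$ is a discrete valuation ring, $N\cap\mathcal{L}$ is a direct summand of $\mathcal{L}$. Vectors that are independent at $q=1$ are independent over $K$. These two facts give (i). The Gram matrix of an $O$-basis of $N\cap\mathcal{L}$ is positive definite at $q=1$, so it is invertible over $O$. This gives (ii).

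By (N1), $\nS$ is closed under transposition. So if $N$ is a subcomodule, then $N^\perp$ is one too, and $p_N$ commutes with $\nS$. The double centralizer theorem gives $p_N\in\nH$. Transposition and conjugation by the bar involution both fix the generators $\ns_i$, so they commute with each other on $\nH$. The bar conjugate of $p_N$ is therefore a symmetric idempotent with image $\overline{N}$. If $\overline N=N$, it equals $p_N$.
\end{proof}

Write $X^{\otimes r}=\bigoplus_\nu X_\nu\otimes M_\nu$ by Schur--Weyl duality. Put $X_Q=X_\nu\otimes C_Q$ for $Q\in\SYT(\nu)$. By (N3), \eqref{e sign}, and a comparison of dimensions,
\begin{equation}\label{e Y1}
\nY_J|_1=\bigoplus_{R(Q)\supseteq J}X_Q .
\end{equation}

\subsection{A decomposition of $\nX^{\otimes r}$}
For each $Q\in\SYT(\nu)$, choose $h_Q\in\QQ\Sr$ with $h_QC_{Z_\nu}=C_Q$, taking $h_{Z_\nu}=1$. Write $h_Q$ as a combination of words in the $s_i$, and let $\check h_Q$ be the same combination of words in the $\ns_i$. Define, by increasing induction on $\nu$ in dominance order,
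\begin{equation}\label{e def}
\begin{gathered}
N_\nu=\sum_{\substack{R(Q)\supseteq J_{\nu'}\\ Q\neq Z_\nu}}\nX_Q,\qquad \nX_\nu=\nY_{\nu'}\cap N_\nu^\perp,\\
\iota_Q=p_{\nY_{R(Q)}}\check h_Q,\qquad \nX_Q=\iota_Q(\nX_\nu)\quad\text{for }Q\in\SYT(\nu).
\end{gathered}
\end{equation}
The induction is sound because the tableaux in the first sum have shapes strictly below $\nu$, by \S\ref{ss words}. Since $N_\nu\subseteq\nY_{\nu'}$, we have $\nX_\nu\cong\nY_{\nu'}/N_\nu$.

\begin{theorem}\label{t decomp}
Each $\nX_\nu$ is a bar-stable subcomodule with $\nX_\nu|_1=X_{Z_\nu}\cong X_\nu$. Each $\iota_Q:\nX_\nu\to\nX_Q$ is an isomorphism of comodules that specializes to $x\otimes C_{Z_\nu}\mapsto x\otimes C_Q$. For every $J$,
\[
\nY_J=\bigoplus_{R(Q)\supseteq J}\nX_Q .
\]
In particular, $\nX^{\otimes r}=\bigoplus_Q\nX_Q$.
\end{theorem}

\begin{proof}
Assume that $\nX_Q$ is a bar-stable subcomodule with $\nX_Q|_1=X_Q$ for all $Q$ of shape below $\nu$. By Lemma \ref{l spec}(i) and \eqref{e Y1}, $N_\nu|_1$ is the part of $\nY_{\nu'}|_1$ lying in the isotypic components other than that of $\nu$. Distinct isotypic components are orthogonal, so the orthogonal complement of $N_\nu|_1$ in $\nY_{\nu'}|_1$ is $X_{Z_\nu}$. Since $p_{\nX_\nu}=p_{\nY_{\nu'}}-p_{N_\nu}$, parts (ii) and (iii) of the lemma give the first assertion.

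The operator $\iota_Q$ lies in $\nH$, commutes with the bar involution, and preserves $\mathcal{L}$. At $q=1$, the factor $h_Q$ sends $x\otimes C_{Z_\nu}$ to $x\otimes C_Q$, and the projector fixes this vector by \eqref{e Y1}. So $\iota_Q$ is injective on $\nX_\nu$, and $\nX_Q|_1=X_Q$ by dimension. This completes the induction.

The sum in the last assertion lies in $\nY_J$. By Lemma \ref{l spec}(i) and \eqref{e Y1}, it is direct and has full dimension.
\end{proof}

\begin{remark}
The theorem gives $\nY_{\nu'}\cong\bigoplus_\rho\nX_\rho^{\oplus K_{\rho'\nu'}}$. The Kostka matrix is unitriangular and these comodules are semisimple. Hence the isomorphism class of $\nX_\nu$ does not depend on the choice of the $\check h_Q$.
\end{remark}

\section{A global crystal basis for $\nX_\nu$}\label{s crystal}
We now lift invariant tensors to highest weight vectors of $\nX_\nu$. Let $\ell(\lambda)\leq\dim V$ and $\ell(\mu)\leq\dim W$. Then $M_\lambda\otimes M_\mu$ is the space of highest weight vectors of weight $(\lambda,\mu)$ in $X^{\otimes r}=V^{\otimes r}\otimes W^{\otimes r}$.

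For $f\in\Inv_{\lambda\mu\nu}$, let $x_f\in M_\lambda\otimes M_\mu$ be the contraction of the third factor of $f$ with $C_{Z_\nu}$. Regard $x_f$ as an element of $\nX^{\otimes r}$ with constant coefficients. Let $\pi_{\lambda\mu}$ be the projector onto the $V_\lambda\otimes W_\mu$-isotypic component for $U_q$, and put
\begin{equation}\label{e lift}
b_f=\tfrac12\,\pi_{\lambda\mu}\,p_{\nX_\nu}\,(x_f+\overline{x_f}).
\end{equation}

\begin{proposition}\label{p lift}
If $f$ runs over a basis of $\Inv_{\lambda\mu\nu}$, then the $b_f$ form a basis of the highest weight vectors of weight $(\lambda,\mu)$ in $\nX_\nu$. Each $b_f$ is bar-invariant and specializes to $x_f$.
\end{proposition}

\begin{proof}
An invariant $f$ is the same as an $\Sr$-map $M_\nu\to M_\lambda\otimes M_\mu$, and $x_f$ is its value at $C_{Z_\nu}$. So $f\mapsto x_f$ is an isomorphism onto the highest weight space of weight $(\lambda,\mu)$ in $X_{Z_\nu}$.

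By quantum Schur--Weyl duality, $\pi_{\lambda\mu}$ is the action of a tensor product of two central idempotents of the Hecke algebra. These are regular at $q=1$, where they become $e_\lambda$ and $e_\mu$. Together with Lemma \ref{l spec}(ii) and Theorem \ref{t decomp}, this shows that $b_f$ specializes to $x_f$. Hence the $b_f$ are independent.

Each $b_f$ has weight $(\lambda,\mu)$ and lies in the $(\lambda,\mu)$-isotypic component of $\nX_\nu$, so it is a highest weight vector. There are as many as needed, because $\nX_\nu$ and $X_\nu$ have the same weight multiplicities. Finally, the bar involution preserves isotypic components, and it commutes with $p_{\nX_\nu}$ by Lemma \ref{l spec}(iii). So it fixes $b_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
Part (a) is contained in Theorem \ref{t decomp}. Under the hypothesis of (b), Theorem \ref{t basis} and Remark \ref{r sym} give a basis $\{\Pi c_T\}$ of $\Inv_{\lambda\mu\nu}$ for every highest weight $(\lambda,\mu)$. Let $b_T$ be the lift \eqref{e lift} of $\Pi c_T$.

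There is a unique embedding $V_\lambda\otimes W_\mu\to\nX_\nu$ that sends the canonical highest weight vector to $b_T$. It intertwines the bar involutions, because $b_T$ is bar-invariant. By Proposition \ref{p lift}, $\nX_\nu$ is the direct sum of the images of these embeddings. The union of the images of the upper global bases is the required basis.
\end{proof}

\section{A basis for $\nX^{\otimes r}$}\label{s conj}
In this section $\dim V=\dim W=2$. We combine the construction of \S\ref{s comod} with the basis $\HN(\nu)$ of \cite{BMS}.

\subsection{The conjecture}
Let $M^\bA_\lambda$ be the Specht module of the Hecke algebra, with its Kazhdan--Lusztig basis, and let $M^q_\lambda=K\otimes_\bA M_\lambda^\bA$. By \cite{Bns} (see \cite[\S13.6]{BMS}), the irreducible $\nH$-modules $\check M_\alpha$ are of two kinds. If $\lambda\neq\mu$, then $M^q_\lambda\otimes M^q_\mu$ is irreducible; its label is $\alpha=\{\lambda,\mu\}$, and its integral form is $\check M_\alpha^\bA=M^\bA_\lambda\otimes M^\bA_\mu$. The other irreducibles are the nonzero summands in
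\begin{equation}\label{e three}
M^q_\lambda\otimes M^q_\lambda=\check\epsilon_+\oplus S'M^q_\lambda\oplus\Lambda^2M^q_\lambda,
\end{equation}
where $\check\epsilon_+$ is the trivial module and $S'$ is its complement in the symmetric square. Let $\check{\mathcal X}_\alpha$ be the irreducible comodule corresponding to $\check M_\alpha$. The order $\prec$ on labels is induced by dominance on the pairs $(\lambda,\mu)$, except that $\check\epsilon_+$ is largest. The flip $\tau$ of $V$ and $W$ lies in $\nS$, and $U_q^\tau=U_q\rtimes\langle\tau\rangle$.

Conjecture 19.1 of \cite{BMS} asks for a basis that makes $\nX^{\otimes r}$ an upper based $U_q^\tau$-module. Each element is to be labeled by an $\alpha$, semistandard tableaux $P_V,P_W$ giving its place in the crystal, a tableau $Q\in\SYT(\nu)$, and an index $\zeta$ for a copy of $\check{\mathcal X}_\alpha$ in $\nX_\nu$. The conditions are as follows.
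\begin{enumerate}
\item[(i)] Each $\nY_J$ is spanned by basis elements.
\item[(ii)] Fixing $(\alpha,P_V,P_W)$ gives an $\nH$-cell, isomorphic to $\check M^\bA_\alpha$. The order on these cells preserves weights and is refined by $\prec$.
\item[(iii)] At $q=1$, fixing $(\alpha,P_V,P_W,\nu,\zeta)$ gives an $\Sr$-cell, isomorphic to $M_\nu$. The order on these cells is refined by dominance in $\nu$.
\item[(iv)] Fixing $(\alpha,Q,\zeta)$ gives an $\nS$-cell, isomorphic to $\check{\mathcal X}_\alpha$. The order on these cells is refined by $\prec$.
\item[(v)] Fixing $Q$ gives a cellular subquotient, called a fat cell, that lies in $\nY_{R(Q)}$ and specializes to $X_\nu$. At $q=1$ the order on fat cells is refined by dominance.
\item[(vi)] The fat cell of $Z_\nu$ is the quotient $\nY_{\nu'}/\nY_{\triangleright\nu'}$ of \cite{BMS}, with its basis $\HN(\nu)$.
\end{enumerate}

\begin{theorem}\label{t conj}
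For every $r$ there is such a basis, provided that the isomorphism in (ii) is taken over $K$. It may be chosen to be an $O$-basis of $\mathcal{L}$.
\end{theorem}

\begin{proof}
We use the following results of \cite[\S15.7, \S17.3]{BMS}. The space $\nY_{\triangleright\nu'}$ is a subcomodule, and it specializes to the kernel of $\nY_{\nu'}|_1\to X_\nu$. The set $\HN(\nu)$ is an $O$-basis of the image of $\nY_{\nu'}\cap\mathcal{L}$ in the quotient. It makes the quotient an upper based $U_q^\tau$-module whose $\nS$-cells are irreducible.

We first show that $\nY_J\subseteq\nY_{\triangleright\nu'}$ when $J\supsetneq J_{\nu'}$. Since $\nY_{\triangleright\nu'}$ is a sum of two-column relations, it suffices to show that $\check\Lambda^{a+b}\nX\subseteq\nY_{\triangleright(a,b)}$. If nonzero, the left side is an irreducible comodule of multiplicity one in $\nX^{\otimes(a+b)}$ \cite[\S12]{BMS}. So it is either contained in the right side or orthogonal to it. Specializing at $q=1$ excludes the second case.

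Now modify \eqref{e def} in two ways. Take $N_\nu=\nY_{\triangleright\nu'}$. If $R(Q)=J_{\rho'}$ for a partition $\rho$ other than the shape of $Q$, take $\iota_Q=p_{N_\rho}\check h_Q$. All the specializations are unchanged. So, as in Theorem \ref{t decomp}, the $\iota_Q$ are injective and $\nY_J=\bigoplus_{R(Q)\supseteq J}\nX_Q$. By the previous paragraph, $N_\nu$ contains every $\nX_Q\subseteq\nY_{\nu'}$ with $Q\neq Z_\nu$. By dimension it is their sum.

Identify $\nY_{\nu'}/N_\nu$ with $\nX_\nu$, and put
\[
B=\bigsqcup_\nu\ \bigsqcup_{Q\in\SYT(\nu)}\iota_Q\big(\HN(\nu)\big).
\]
This is a direct sum of upper based $U_q^\tau$-modules, and (i) and (vi) hold by construction. At $q=1$, the basis $B$ becomes $\{b\otimes C_Q\}$, where $b$ runs over a basis of $X_\nu$. Hence it is an $O$-basis of $\mathcal{L}$, and (iii) and (v) hold with no relations between distinct cells.

The fat cell of shape $(r)$ spans the common fixed space of the $\ns_i$, which is the component labeled $\check\epsilon_+$. The other fat cells span its orthogonal complement $\sum_i\nY_{\{i\}}$. Both spaces are stable under $\nH$ and $\nS$, and $\nH$ acts on the first by scalars. In an upper based module, the sum of the isotypic components of type at most $(\lambda,\mu)$ is spanned by basis elements \cite[\S5.3]{BMS}. This gives the order in (iv), and the rest of (iv) was quoted above.

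The same filtration is stable under $\nH$. In its subquotient $V_\lambda\otimes W_\mu\otimes(M^q_\lambda\otimes M^q_\mu)$, the basis consists of the elements $u\otimes m$, where $u$ runs over the upper global basis and $m$ over the highest weight elements of $B$ of weight $(\lambda,\mu)$. If $\lambda\neq\mu$, the $m$ form a basis of an irreducible $\nH$-module. If $\lambda=\mu$, each $m$ is an eigenvector of $\tau$ and lies in one of the two stable spaces just described. So each $m$ lies in a single summand of \eqref{e three}. In both cases the elements with fixed $u$ and $\alpha$ form one cell, isomorphic to $\check M_\alpha$. Since $\nH$ preserves weights and the filtration, (ii) follows.
\end{proof}

\subsection{The integral form}
The change of scalars in Theorem \ref{t conj} cannot be omitted.

\begin{proposition}\label{p counter}
For $r=4$, no basis satisfies both (v) and the isomorphism over $\bA$ in (ii).
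\end{proposition}

\begin{proof}
Let $\alpha=\{(3,1),(2,2)\}$ and $M=M^\bA_{(3,1)}\otimes M^\bA_{(2,2)}$. At $q=1$ this module has no trivial summand, so each basis element with label $\alpha$ has $R(Q)\neq\varnothing$. By (ii) and (v), $M$ would be spanned over $\bA$ by vectors $m$, each satisfying $\ns_im=-m$ for some $i$. We show that it is not.

Let $C_i=T_i-q$ be the Kazhdan--Lusztig generators, and let $[2]=q+q^{-1}$. The module $M^\bA_{(3,1)}$ has a basis $x_1,x_2,x_3$ in which $C_ix_j$ equals $-[2]x_i$, $x_i$, or $0$, according as $|i-j|$ is $0$, $1$, or $2$. The module $M^\bA_{(2,2)}$ has a basis $y,y'$ with
\[
C_1y=C_3y=-[2]y,\qquad C_1y'=C_3y'=y,\qquad C_2y=y',\qquad C_2y'=-[2]y'.
\]

Over $K$, the $(-1)$-eigenspace of $\ns_i$ is the image of $\delta_i=C_i\otimes1-1\otimes C_i$. Now $M^\bA_{(2,2)}$ is free of rank one over $\bA[C_i]$. So $M/\delta_iM\cong M^\bA_{(3,1)}$, which is torsion-free. Hence every $m\in M$ with $\ns_im=-m$ lies in $\delta_iM$.

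Define $\varphi:M\to\bA/([2])$ to be $1$ on $x_1\otimes y'$, $x_3\otimes y'$, and $x_2\otimes y$, and $0$ on the other three basis vectors. The formulae above give $\varphi\circ\delta_i=0$ for $i=1,2,3$. Therefore $\sum_i\delta_iM\neq M$.
\end{proof}

\section{Future work}\label{s future}
We have not solved Problem \ref{prob} when $\dim V$ and $\dim W$ are both at least $3$. Theorem \ref{t decomp} and Proposition \ref{p lift} hold in all dimensions, so what is missing is a combinatorially labeled basis of the classical space $\Inv_{\lambda\mu\nu}$. The direct extension of \S\ref{s inv}, with a third family of colors for $\lambda$, produces too many forests. For $\lambda=\mu=\nu=(2,2)$ it gives two, whereas $g_{\lambda\mu\nu}=1$.

We also do not know whether the basis of Theorem \ref{t conj} can be chosen so that the nonstandard Hecke algebra acts on it by Laurent polynomials. Proposition \ref{p counter} excludes only the particular integral form named in the conjecture.

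\end{document}
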